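\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}

\begin{document}

\title[Exceptions to the conjecture of Scott and Styer]
{A uniform bound for the exceptions to the conjecture of Scott and Styer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Scott and Styer lists all relatively prime bases for which the equation $a^x+b^y=c^z$ has more than one solution in positive integers. For each $c$, only finitely many pairs $(a,b)$ give more than one solution, by a known ineffective theorem. We prove that the number of these pairs, with neither $a$ nor $b$ a perfect power, is bounded by an absolute constant, and that they can be effectively determined. A uniform bound for Bennett's conjecture on $a^x-b^y=c$ in the coprime case follows. We also prove the conjecture of Scott and Styer, with no pair left over, for large $c$ close to suitable integers composed of fixed primes. This includes $c=3\cdot2^r+1$ and $c=2^r-1$ for every sufficiently large $r$.
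\end{abstract}

\maketitle

\section{Introduction}

This paper is about how often a purely exponential equation with three terms can have two solutions. The question goes back to Pillai's equation
\begin{equation}\label{pillai}
a^x-b^y=c
\end{equation}
in positive integers $x$ and $y$, where $a,b>1$ and $c>0$ are given integers. Bennett \cite{Be} showed that it never has three solutions. He conjectured that, when neither $a$ nor $b$ is a perfect power, only eleven triples give two. Miyazaki and Pink \cite[Theorem 1]{MP3} proved that for each $a$ only finitely many pairs $(b,c)$ with $\gcd(a,b)=1$ give two solutions.

The corresponding equation in three unknowns is
\begin{equation}\label{abc}
a^x+b^y=c^z,
\end{equation}
where $a,b,c$ always denote pairwise relatively prime integers greater than $1$. Let $N(a,b,c)$ be the number of its solutions in positive integers. By \cite{MP1}, $N(a,b,c)\le2$, apart from $N(3,5,2)=N(5,3,2)=3$. More is expected.

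\begin{conj}[Scott and Styer \cite{ScSt}]\label{conj}
Suppose that none of $a,b,c$ is a perfect power, that $a<b$, and that $N(a,b,c)>1$. Then $(a,b,c)=(2,2^r-1,2^r+1)$ for some $r$, or $(a,b,c)$ is one of
\begin{gather*}
(3,5,2),\ (3,13,2),\ (2,5,3),\ (2,7,3),\ (2,3,11),\ (3,10,13),\ (2,3,35),\\
(2,89,91),\ (2,5,133),\ (2,3,259),\ (3,13,2200),\ (2,91,8283).
\end{gather*}
\end{conj}

Let $\mathcal E(c)$ be the set of pairs $(a,b)$ such that $N(a,b,c)>1$ and neither $a$ nor $b$ is a perfect power. The following collects the earlier results on this set which are closest to ours.

\begin{prop}\label{known}
The following hold.
\begin{itemize}
\item[\rm(i)] $\mathcal E(c)$ is finite for every $c$.
\item[\rm(ii)] $\mathcal E(c)$ can be effectively determined if $c$ is a prime of the form $2^r+1$ or $3\cdot2^r+1$, or if $c$ is divisible by a power of $2$ or of $3$ exceeding $\sqrt c$.
\item[\rm(iii)] Conjecture $\ref{conj}$ holds for $c\in\{2,3,5,6,7,13,17,97,257,65537\}$.
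\end{itemize}
\end{prop}

Part (i) was proved by Miyazaki and Pink \cite[Theorem 2]{MP3} for primes of the form $3\cdot2^r+1$, and then by Le and Miyazaki \cite{LM} in general. Both proofs are ineffective. Parts (ii) and (iii) are due to Scott \cite{Sc}, Miyazaki and Pink \cite{MP2,MP3}, and Miyazaki, Scott and Styer \cite{MSS}.

These results treat one value of $c$ at a time, whereas Conjecture \ref{conj} predicts that the size of $\mathcal E(c)$ is bounded independently of $c$. Our first main result confirms this prediction.

\begin{thm}\label{uniform}
There is an effectively computable absolute constant $\mathcal K$ such that
\[
\#\mathcal E(c)\le\mathcal K\quad\text{for every integer }c>1.
\]
Moreover, $\log\max\{a,b\}\le(2\log c)^{\mathcal K}$ for every $(a,b)\in\mathcal E(c)$.
\end{thm}

\begin{cor}\label{cor-pillai}
For every integer $a>1$, there are at most $\mathcal K+1$ pairs $(b,c)$, with $b$ coprime to $a$ and not a perfect power, for which equation \eqref{pillai} has more than one solution. All of them can be effectively determined.
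\end{cor}

Call $(a,b)\in\mathcal E(c)$ \emph{standard} if $\{a,b\}=\{2,2^r-1\}$ and $2^r+1$ is a power of $c$, and \emph{sporadic} otherwise. Our second main result gives infinitely many $c$ with no sporadic pair at all.

\begin{thm}\label{near}
Let $S$ be a finite set of primes and let $0<\varepsilon<1$. Suppose that
\[
|c-v|\le c^{1-\varepsilon}
\]
for some positive integer $v$ composed of primes in $S$. If $v<c$, suppose also that $v$ is not an $r$-th power for any $r>1/\varepsilon$. If $c$ exceeds an effectively computable constant depending only on $S$ and $\varepsilon$, then $\mathcal E(c)$ contains no sporadic pair. In particular, Conjecture $\ref{conj}$ is true for such $c$.
\end{thm}

\begin{cor}\label{cor-proth}
Let $k\ge3$ be odd, and let $c=k\cdot2^r+1$ or $c=2^r-1$. If $r$ exceeds an effectively computable constant depending only on $k$, then $N(a,b,c)\le1$ for all $a$ and $b$.
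\end{cor}

For $k=3$ and large $r$, this removes both the exceptional pairs and the primality assumption from \cite[Theorem 2]{MP3} and \cite[Theorem 1]{MSS}. We do not prove Conjecture \ref{conj} itself, and we have not computed our constants.

The proofs rest on two opposing estimates. We show that a sporadic pair forces a power of $a$ or of $b$ to be unusually close to a power of $c$. On the other hand, a lower bound for simultaneous linear forms in logarithms limits the number of independent approximations of this kind which one $c$ can have. Loxton \cite{Lo} used such a bound to count perfect powers in short intervals. As in that problem (cf.~\cite{Ber}), multiplicatively dependent bases need a separate argument.

The paper is arranged as follows. Section \ref{sec-tools} contains the estimates for linear forms in logarithms, and Section \ref{sec-red} sets aside the standard pairs. The approximation attached to a sporadic pair is found in Section \ref{sec-general}. The two theorems are proved in Sections \ref{sec-1} and \ref{sec-2}, and the last section describes what remains open.

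\section{Tools from Diophantine approximation}\label{sec-tools}

All constants in this paper are effectively computable. Those implied by $\ll$ and $O$ are absolute unless stated otherwise. We write $\h$ for the absolute logarithmic height and $\nu_p$ for the $p$-adic valuation. For vectors we use the notation $\alpha^r=\alpha_1^{r_1}\cdots\alpha_n^{r_n}$.

\begin{prop}[Hu and Le \cite{HuLe}]\label{HL}
Every solution to equation \eqref{abc} satisfies $\max\{x,y,z\}<6500\,(\log\max\{a,b,c\})^3$.
\end{prop}

When all $\lambda_i$ are equal, the next proposition is a weak form of a theorem of Loxton \cite{Lo}. We need unequal $\lambda_i$, so we give a proof. It uses Baker's method with the classical Kummer descent.

\begin{prop}\label{simul}
Let $1\le k<n$, and let $\alpha_1,\dots,\alpha_n$ be multiplicatively independent positive rational numbers. Suppose that
\[
\Bigl|\log\alpha_i-\sum_{j>k}\rho_{ij}\log\alpha_j\Bigr|\le e^{-\lambda_i}\qquad(1\le i\le k),
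\]
where $\rho_{ij}\in\Q$ and $\lambda_i\ge1$. Let $B\ge3$ be an upper bound for all $\h(\alpha_j)$, all $\lambda_i$, and the absolute values of the numerators and denominators of all $\rho_{ij}$. Then
\[
\lambda_1\cdots\lambda_k\ll_n(\log B)^{(2n+1)(n+4)}\,\h(\alpha_1)\cdots\h(\alpha_n).
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $n$, and we may assume that $B$ is large. Put
\begin{gather*}
\mathcal L=\lceil\log B\rceil,\quad L=\mathcal L^{n+4},\quad\omega=L\mathcal L,\quad T=B^2,\\
U=T/L,\quad D=U/L,\quad\tau=T/\mathcal L^2,\quad M=\lfloor\tau/(2\omega)\rfloor.
\end{gather*}
Then $LM\asymp\tau/\mathcal L=\mathcal L^{n+1}U$.

The matrix $(\nu_p(\alpha_j))$ has a nonzero $n\times n$ minor of size $B^{O(1)}$. Take a prime $q\ll\mathcal L$ not dividing it. The $\alpha_j$ are independent modulo $q$-th powers, so their positive $q$-th roots generate a field of degree $q^n$ by Kummer theory. Let $\mathcal S\subset[1,2L]$ consist of the first $L$ positive integers prime to $q$.

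Let $d=B^{O(1)}$ be a common denominator of the $\rho_{ij}$. For $r\in\Z^n$ define integers $\xi_j(r)$, and weights $w_j$, by
\begin{alignat*}{3}
\xi_i(r)&=r_i,&\quad w_i&=\max\{\lambda_i,\omega\}&\quad&(i\le k),\\
\xi_j(r)&=d\,\bigl(r_j+\textstyle\sum_{i\le k}\rho_{ij}r_i\bigr),&w_j&=\omega&&(j>k).
\end{alignat*}
By hypothesis, $\log\alpha^r=\sum_j\theta_j\xi_j(r)$ with real numbers $\theta_j$ satisfying $|\theta_j|\le Be^{\omega-w_j}$. For $\kappa\in\Z_{\ge0}^n$ put $|\kappa|=\sum_j\kappa_jw_j$. Given integers $p(r)$, put
\[
f_\kappa(\zeta)=\sum_rp(r)\,\xi(r)^\kappa\alpha^{\zeta r},\qquad\text{so that}\qquad f_\kappa'=\sum_j\theta_jf_{\kappa+\mathbf e_j},
\]
where $\mathbf e_j$ are the unit vectors.

Suppose that the asserted inequality fails with a sufficiently large constant. We prove the following by induction on $m$, for $0\le m\le3\mathcal L$.

\smallskip
\emph{There are integers $p(r)$, not all zero, of size $e^{O(U)}$ uniformly in $m$, and supported on $0\le r_j\le q^{-m}D/\h(\alpha_j)$, such that $f_\kappa(l)=0$ whenever $l\in\mathcal S$ and $|\kappa|\le T-m\tau$.}
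\smallskip

For such $r$ we have $|\xi(r)^\kappa\alpha^{\zeta r}|\le e^{O(U)}$ if $\sum_j\kappa_j\le2T/\omega$ and $|\zeta|\le10L$. For each $l\in\mathcal S$, the numbers $\alpha^{lr}$ and $\alpha^{lr/q}$ have a common denominator of size $e^{O(U)}$. When $m=0$ there are at least $D^n/\prod_j\h(\alpha_j)$ unknowns and at most $L(2T)^n/\prod_i\lambda_i$ equations. By our supposition the first number is at least twice the second, so Siegel's lemma applies.

Assume the claim for some $m<3\mathcal L$, and let $|\kappa|\le T-(m+1)\tau$. For $l\in\mathcal S$ and $0\le j<M$,
\[
f_\kappa^{(j)}(l)=\sum_{i_1,\dots,i_j}\theta_{i_1}\cdots\theta_{i_j}\,f_{\kappa+\mathbf e_{i_1}+\dots+\mathbf e_{i_j}}(l).
\]
Only terms with $w_{i_1}+\dots+w_{i_j}>\tau$ can be nonzero. As $j\omega\le\tau/2$, we get $|f_\kappa^{(j)}(l)|\le e^{-\tau/2+O(U)}$.

Let $I$ be the polynomial of degree less than $LM$ which interpolates these values. Distinct nodes differ by at least $1$, so Newton's formula gives
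\[
|I(\zeta)|\le(24L)^{LM}e^{-\tau/2+O(U)}\le e^{-\tau/3}\qquad(|\zeta|\le10L).
\]
The maximum principle for $(f_\kappa-I)/\prod_{l\in\mathcal S}(\zeta-l)^M$ on the same disc now yields
\[
|f_\kappa(l/q)|\le e^{-\tau/3}+4^{-LM}e^{O(U)}\le e^{-LM}\qquad(l\in\mathcal S).
\]
The algebraic number $f_\kappa(l/q)$ has degree $O(\mathcal L^n)$, and its conjugates and denominator are at most $e^{O(U)}$. Since $LM\gg\mathcal L^{n+1}U$, it is zero.

As $q\nmid l$, the numbers $\alpha^{lr/q}$ with $r$ in distinct classes modulo $q$ are linearly independent over $\Q$. Hence the part of $f_\kappa(l/q)$ coming from each class vanishes. Choose $r_0\in\{0,\dots,q-1\}^n$ such that $p^*(r)=p(r_0+qr)$ is not identically zero. Then
\[
\sum_rp^*(r)\,\xi(r_0+qr)^\kappa\alpha^{lr}=0\qquad(l\in\mathcal S,\ |\kappa|\le T-(m+1)\tau).
\]
Since $\xi$ is linear, the binomial theorem allows us to replace $\xi(r_0+qr)$ by $\xi(r)$. This completes the induction.

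For $m=3\mathcal L$ the support is $\{0\}$, and $0=f_0(1)=p(0)\ne0$. This is a contradiction.
\end{proof}

The next proposition is a number field variant of Bugeaud's estimate for two $m$-adic logarithms \cite{Bu}. Its proof uses Laurent's interpolation determinants and the zero lemma of \cite{LMN}. We write $\beta\equiv1\pmod{\mathfrak m}$ if $\nu_{\mathfrak p}(\beta-1)\ge\nu_{\mathfrak p}(\mathfrak m)$ for all primes $\mathfrak p\mid\mathfrak m$.

\begin{prop}\label{madic}
Let $\mathfrak m$ be a nonzero proper integral ideal of a number field of degree $d$, and put $\mu=d^{-1}\log{\rm N}\mathfrak m$. Let $\alpha_1,\alpha_2$ be nonzero elements of the field, let $A_i\ge\max\{\h(\alpha_i),\log2\}$, and put $\|r\|=|r_1|A_1+|r_2|A_2$. Let $\Omega=\Z v_1+\Z v_2$ be a sublattice of $\Z^2$ of finite index $\Delta$, and let $n$ be a positive integer. Assume that
\[
\alpha^{v_1}\equiv1\pmod{\mathfrak m},\qquad\alpha^{v_2}\equiv1\pmod{\mathfrak m^n},\qquad\alpha^{v_2}\ne1.
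\]
Let $v_0\in\Omega$ be such that $\alpha^{v_0}$ is not a root of unity. Then, with $B=\max\{3,d,\|v_2\|\}$,
\[
n\ll\Bigl(1+\frac{\log B}{\mu}\Bigr)^2\Bigl(1+\frac{\|v_0\|}{\mu}+\frac{\Delta A_1A_2}{\mu^2}\Bigr).
\]
\end{prop}

\begin{proof}
Put $L=4+\lceil48(\log B)/\mu\rceil$, $K=\lfloor n/L\rfloor$, $J=KL$ and $D=n\mu/(64L)$. It suffices to derive a contradiction from
\[
n\ge2L,\qquad D\ge L\|v_0\|,\qquad D^2\ge4n\Delta A_1A_2.
\]
Note that $n/2\le J\le n$. Liouville's inequality gives $\|v_2\|\ge\h(\alpha^{v_2})\ge n\mu-\log2>2D$. As $\mu\ge(\log2)/d$, it also gives $n\le B^3$.

For $r\in\Omega$ let $\zeta(r)$ be the coefficient of $v_1$ in $r$. If $\|r\|\le2D$, then $|\zeta(r)|\le\|r\|\|v_2\|/(A_1A_2)\le B^3$. Let $\Sigma=\{r\in\Omega:\|r\|\le D\}$. Sorting the integer points of the box $0\le r_i\le D/(2A_i)$ into classes modulo $\Omega$ shows that $\#\Sigma\ge D^2/(4\Delta A_1A_2)\ge J$. Also, $\zeta$ is injective on $\Sigma$, because $\|v_2\|>2D$.

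Consider the matrix $(\zeta(r)^k\alpha^{lr})$, with rows indexed by $0\le k<K$, $0\le l<L$, and columns by the $r\in\Omega$ with $\|r\|\le2D$. We claim that it has rank $J$. Otherwise $\sum_{l\in I}Q_l(\zeta(r))\alpha^{lr}=0$ for all these $r$, where $I$ is nonempty and the $Q_l$ are nonzero polynomials of degree less than $K$. Using the points $r+jv_0$, we see that
\[
\det\bigl(Q_l(T+j\zeta(v_0))\,\alpha^{jlv_0}\bigr)_{0\le j<\#I,\ l\in I}
\]
vanishes at $T=\zeta(r)$ for all $r\in\Sigma$. This polynomial has degree less than $J$, and its leading coefficient is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\alpha^{lv_0}$. This is impossible, and the claim follows.

Let $\mathcal D$ be a nonzero $J\times J$ minor. We have
\[
\zeta(r)^k\alpha^{lr}\equiv\sum_{0\le j<n}(\alpha^{v_1}-1)^j\,\zeta(r)^k\binom{l\zeta(r)}{j}\pmod{\mathfrak m^n}.
\]
Expand $\mathcal D$ by multilinearity in the rows, giving the index $j=n$ to the remainder. The polynomial in $\zeta(r)$ attached to an index $j<n$ has degree less than $K+j$. So a term whose indices are $j_1\le\dots\le j_J$ vanishes unless $j_i\ge i-K$ for all $i$. Since $\sum_i(i-K)\ge J^2/4$, we get $\nu_{\mathfrak p}(\mathcal D)\ge\nu_{\mathfrak p}(\mathfrak m)J^2/4$ for all $\mathfrak p\mid\mathfrak m$. The product formula now gives
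\[
J\mu/4\le\log J+3K\log B+2LD\le J\mu/8+J\mu/16,
\]
which is absurd.
\end{proof}

\section{Reducing to sporadic pairs}\label{sec-red}

Let $(a,b)\in\mathcal E(c)$, and take two distinct solutions:
\[
a^x+b^y=c^z,\qquad a^X+b^Y=c^Z.
\]
We do not order them by size. Put
\begin{gather*}
H_1=z\log c,\quad H_2=Z\log c,\quad H=\max\{H_1,H_2\},\\
t=b^y/c^z,\quad u=b^Y/c^Z,\quad\Delta=Yz-yZ.
\end{gather*}
All six exponents are less than $2H$. Proposition \ref{HL} gives
\begin{equation}\label{HH}
H\ll\min\{H_1,H_2\}^4.
\end{equation}
We also have
\begin{equation}\label{basic}
c^\Delta=u^yt^{-Y},\qquad t\equiv1\pmod{a^x},\qquad u\equiv1\pmod{a^X}.
\end{equation}

\begin{lem}\label{nonzero}
If $\Delta=0$, then $(a,b)$ is standard. Each $\mathcal E(c)$ contains at most two standard pairs.
\end{lem}

\begin{proof}
If $\Delta=0$, then, after exchanging the solutions if necessary, there are a power $U$ of $c$, a power $V$ of $b$ and positive integers $i<j$ with $U^i-V^i=a^x$ and $U^j-V^j=a^X$. So $U^j-V^j$ has no primitive prime divisor. As $V>1$, Zsigmondy's theorem shows that $j=2$ and that $U+V=a^{X-x}$ is a power of $2$. One of $U\pm V$ is not divisible by $4$, so $a^x=U-V=2$. Thus $(U,V)=(2^r+1,2^r-1)$ with $r\ge2$. By Mih\u ailescu's theorem \cite{Mi}, the only perfect power among these numbers is $9$. Both assertions follow.
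\end{proof}

For a solution to equation \eqref{abc}, we call the base $g$ of the larger summand its \emph{leading base}, the number
\[
\lambda=\log\bigl(c^z/\min\{a^x,b^y\}\bigr)
\]
its \emph{gap}, and $\lambda/\log g$ its \emph{quality}. If $g^n$ is the larger summand, then
\begin{equation}\label{approx}
0<z\log c-n\log g\le2e^{-\lambda}.
\end{equation}

\section{Sporadic pairs for general values of $c$}\label{sec-general}

In this section $(a,b)$ is sporadic, and $H$ exceeds a sufficiently large absolute constant. By Lemma \ref{nonzero}, $\Delta\ne0$, and this remains true if $a$ and $b$ are exchanged. Let $\lambda_1,\lambda_2$ be the gaps of the two solutions, and let $s$ be the maximum of $1$ and their qualities. Our aim is to bound $H$ by a power of $s$. By considering which of $a^x$ and $b^y$ is larger, we see that
\begin{equation}\label{logt}
|\log t|\le s\log a.
\end{equation}

The first lemma follows an idea of Miyazaki and Pink \cite{MP2,MP3}: one solution supplies a large modulus for a non-Archimedean estimate of the other.

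\begin{lem}\label{gcd}
With $\mu=\min\{x,X\}\log a$, we have
\[
xX\log^2a\ll\Bigl(1+\frac{\log H}{\mu}\Bigr)^2\bigl(H_2|\log t|+H_1|\log u|\bigr).
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{madic} over $\Q$ with $\alpha=(b,c)$, $(A_1,A_2)=(\log b,\log c)$, $\mathfrak m=(a^{\min\{x,X\}})$ and $n=\lfloor\max\{x,X\}/\min\{x,X\}\rfloor$. The vectors $v_1,v_2$ are $(y,-z)$ and $(Y,-Z)$ in a suitable order. Put
\[
V=|\Delta|\log b\log c=\bigl|H_2\log t-H_1\log u\bigr|.
\]
By Minkowski's theorem, $\Omega$ contains $v_0\ne0$ with $\|v_0\|\le\sqrt{2V}$. The positive rational number $\alpha^{v_0}\ne1$ is congruent to $1$ modulo $\mathfrak m$, so $\mu\le\|v_0\|$. Hence $n\mu^2\ll(1+(\log H)/\mu)^2V$, which gives the assertion.
\end{proof}

\begin{lem}\label{delta}
There is an absolute constant $\delta>0$ such that $\lambda_1\ge\delta H_1$ or $\lambda_2\ge\delta H_2$.
\end{lem}

\begin{proof}
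We may assume that $\lambda_i\le H_i/2$ for both $i$. Then $x\log a\ge H_1/2$ and $X\log a\ge H_2/2$, so $\mu\gg\log H$ by \eqref{HH}. Lemma \ref{gcd} gives $H_1H_2\ll H_2\lambda_1+H_1\lambda_2$.
\end{proof}

Exchanging the solutions and the bases if necessary, we assume from now on that
\begin{equation}\label{normal}
b^Y>a^X,\qquad\lambda_2\ge\delta H_2.
\end{equation}

\begin{lem}\label{facts}
The following hold.
\begin{itemize}
\item[\rm(i)] $Y\le H_2/\log b\le\delta^{-1}\lambda_2/\log b$.
\item[\rm(ii)] $2H|\log u|\le e^{-\delta H_2/2}$.
\item[\rm(iii)] $\Delta>0$ and $\log a\le\Delta\log c\le Y|\log t|$.
\item[\rm(iv)] $1-t\ge1/(2Y)$ and $x\log a\ge H_1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear, and (ii) follows from \eqref{HH} and \eqref{approx}. By \eqref{basic},
\[
\Delta\log c=Y|\log t|-y|\log u|,\qquad c^{|\Delta|}\equiv1\pmod a.
\]
As $\Delta\ne0$ and $y|\log u|<\log2$, we get (iii). Then $t\le2^{-1/Y}\le1-1/(2Y)$. So $x\log a\ge H_1-\log(2Y)$, and (iv) follows from \eqref{HH}.
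\end{proof}

Put $W=s\log H$. We write $f\preceq g$ if $f\le W^{O(1)}g$.

\begin{lem}\label{exponents}
We have $\max\{x,y,X,Y\}\preceq1$.
\end{lem}

\begin{proof}
By Lemma \ref{facts}\,(i), $Y\preceq1$ and $H_2\preceq\log b\le H_1/y$. Lemmas \ref{gcd} and \ref{facts} with \eqref{logt} give $H_1X\preceq H_2$. Hence $Xy\preceq1$. Further,
\begin{equation}\label{Deltasmall}
\Delta\log c\le Ys\log a\preceq\log a.
\end{equation}

It remains to bound $x$. We may assume that $n=\lfloor x/y\rfloor-X$ is positive. We work in the splitting field of $T^y-c^\Delta$, which has degree $d\le y^2$. By \eqref{basic}, $u^y\equiv c^\Delta\pmod{a^x}$. So for each prime $\mathfrak p\mid a$, one of the $y$ roots $\vartheta$ of this polynomial satisfies $\nu_{\mathfrak p}(u-\vartheta)\ge(x/y)\nu_{\mathfrak p}(a)$. For a root $\vartheta$, let $\mathfrak m$ be the product of $\mathfrak p^{\nu_{\mathfrak p}(a)}$ over the primes where this holds. We can choose $\vartheta$ so that $d^{-1}\log{\rm N}\mathfrak m\ge(\log a)/y$.

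Put $\alpha_1=c$ and $\alpha_2=(1-\vartheta)/a^X$. Then
\[
c^Z\alpha_2-1=c^Z(u-\vartheta)/a^X\equiv0\pmod{\mathfrak m^n}.
\]
Neither this number nor $\alpha_2$ is zero, because $0<u<1<|\vartheta|$. Apply Proposition \ref{madic} with
\[
v_0=v_1=(\Delta,0),\quad v_2=(Z,1),\quad A_1=\log c,\quad A_2=\log(2c^\Delta a^X).
\]
Here $B\le H^{O(1)}$, and both $\|v_0\|=\Delta A_1$ and $A_2$ are $\preceq\log a$ by \eqref{Deltasmall}. Thus $n\preceq1$, and so $x\preceq1$.
\end{proof}

In the next three lemmas we refute the hypothesis
\begin{equation}\label{hyp}
H>W^{\kappa_0},
\end{equation}
where $\kappa_0$ is a sufficiently large absolute constant. The exponents hidden in $\preceq$ will not depend on $\kappa_0$. By Lemmas \ref{facts} and \ref{exponents},
\begin{equation}\label{comparable}
H\preceq\min\{\log a,\log b\}\le\min\{H_1,H_2\}.
\end{equation}
Under \eqref{hyp} we also have
\begin{equation}\label{margins}
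\begin{aligned}
YH_1-yH_2&=\Delta\log c\ge\log a,\\
xH_2-XH_1&=x\lambda_2+X\log(1-t)\ge\delta H_2/2.
\end{aligned}
\end{equation}
In particular $y/Y<H_1/H_2<x/X$, so the integer $J=xY-Xy$ is positive.

\begin{lem}\label{ratio}
Assume \eqref{hyp}. Then there are relatively prime positive integers $i,j\preceq1$ such that
\[
|iH_1-jH_2|\preceq1,\qquad iy<jY,\qquad jX<ix.
\]
\end{lem}

\begin{proof}
Put $R=\max\{x,y,X,Y\}$ and $D=20R^2H$. At least $xYD^2/(2H_1H_2)$ pairs $(r,r')$ of nonnegative integers satisfy $rH_1/x+r'H_2/Y\le D$. For all of them, $r,r'\preceq1$ and $a^rb^{r'}\le e^D$. The lattice spanned by $(x,-y)$ and $(X,-Y)$ has index $J\le xY-1$. So one of its cosets contains at least
\[
(1+R^{-2})\,D^2/(2H_1H_2)
\]
of these pairs. For the pairs in that coset we can write
\[
a^rb^{r'}=m_0\gamma_1^p\gamma_2^q,\qquad\gamma_1=a^x/b^y,\quad\gamma_2=a^X/b^Y,
\]
with integers $0\le p,q\preceq1$ and a fixed product $m_0$ of integral powers of $a$ and $b$.

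We look for a nonzero $G\in\Z[T_1,T_2]$, involving only these monomials $T_1^pT_2^q$, whose expansion
\[
G=\sum g_{mn}(1+T_1)^m(1+T_2)^n
\]
has $g_{mn}=0$ whenever $mH_1+nH_2<D+H$. There are at most $(D+3H)^2/(2H_1H_2)$ conditions, which is fewer than the number of unknowns. By Cramer's rule there is a solution whose coefficients, in either expansion, have size at most $\exp(W^{O(1)})$.

The number $m_0G(\gamma_1,\gamma_2)$ is an integer of absolute value less than $e^{D+H}$, by \eqref{hyp}. Since $1+\gamma_1=c^z/b^y$ and $1+\gamma_2=c^Z/b^Y$, it is divisible by a power of $c$ which is at least $e^{D+H}$. Hence
\[
\sum g_{mn}\,c^{mz+nZ}\,b^{-my-nY}=0.
\]
Order the nonzero terms by increasing exponent of $c$, and let $(m,n)$ and $(m',n')$ index the first two. Then $c^{(m'-m)z+(n'-n)Z}$ divides $g_{mn}$, so
\[
|(m'-m)H_1+(n'-n)H_2|\preceq1.
\]
By \eqref{hyp} and \eqref{comparable}, the two coefficients are nonzero and of opposite signs. Dividing by their greatest common divisor gives $i$ and $j$. Now $|j/i-H_1/H_2|\preceq1/H$, and \eqref{margins} shows that $y/Y<j/i<x/X$.
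\end{proof}

Put $\xi=c^{iz-jZ}$, so that $\h(\xi)\preceq1$. Then $(a,b)$ is a zero of the polynomial
\[
F(A,B)=C_1^i-\xi C_2^j,\qquad\text{where }C_1=A^x+B^y,\quad C_2=A^X+B^Y.
\]

\begin{lem}\label{origin}
Assume \eqref{hyp}. Then some irreducible factor $\Phi\in\Q[A,B]$ of $F$ vanishes both at $(a,b)$ and at $(0,0)$.
\end{lem}

\begin{proof}
Put $T=B^y/C_1$ and $U=B^Y/C_2$. The positive numbers $p=(ix-jX)/J$ and $q=(jY-iy)/J$ satisfy $pY+qX=i$ and $py+qx=j$. Hence, at complex points where $ABC_1C_2\ne0$,
\begin{equation}\label{phi}
\log|C_1^i/C_2^j|=\phi_2(U)-\phi_1(T),
\end{equation}
where
\[
\phi_1(T)=pY\log|T|+qX\log|1-T|,\qquad\phi_2(U)=py\log|U|+qx\log|1-U|.
\]
On $(0,1)$ these functions have negative second derivatives and tend to $-\infty$ at both ends. Their maxima are at $T_0=pY/i$ and $U_0=py/j$. We distinguish two cases.

First suppose that $\log\xi\ne\phi_2(U_0)-\phi_1(T_0)$. We show that every nonconstant factor of $F$ vanishes at the origin. Otherwise $F=F_1F_2$ with $F_1$ nonconstant and $F_1(0,0)\ne0$. As $F(0,0)=0$, the factor $F_2$ is nonconstant too. Give $A$ and $B$ the weights $jY$ and $ix$. The leading form of $F$ is then $A^{ix}-\xi B^{jY}$, which defines a curve that is smooth away from the origin. So the curves $F_l(A^{jY},B^{ix})=0$ $(l=1,2)$ do not meet at infinity. By B\'ezout's theorem, $F_1$ and $F_2$ have a common complex zero $P$. It is a singular point of $F=0$ other than the origin.

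The nonzero roots of $F(A,0)=A^{ix}-\xi A^{jX}$ and of $F(0,B)=B^{iy}-\xi B^{jY}$ are simple, so $AB\ne0$ at $P$. If $C_1=C_2=0$ at $P$, then the Jacobian of $(C_1,C_2)$ there equals $-JB^{y+Y}/(AB)\ne0$, so $C_1,C_2$ are local coordinates. As $\gcd(i,j)=1$, the germ $C_1^i-\xi C_2^j$ is irreducible, contrary to $F=F_1F_2$. Thus $C_1C_2\ne0$ at $P$. The vanishing of the partial derivatives of $F$ now reads
\[
ix(1-T)=jX(1-U),\qquad iyT=jYU.
\]
The only solution is $(T_0,U_0)$, and \eqref{phi} contradicts our supposition.

Next suppose that $\log\xi=\phi_2(U_0)-\phi_1(T_0)$. Since $J\ne0$, the map $(A,B)\mapsto(T,U)$ is an analytic diffeomorphism from the open positive quadrant to $(0,1)^2$. It sends $(a,b)$ to $(t,u)$. The function
\[
\psi_1(T)={\rm sgn}(T-T_0)\sqrt{\phi_1(T_0)-\phi_1(T)}
\]
and its analogue $\psi_2(U)$ are increasing analytic diffeomorphisms from $(0,1)$ to $\R$. The equation $F=0$ becomes $\psi_1(T)=\pm\psi_2(U)$. By Lemma \ref{facts}\,(iii), \eqref{normal} and \eqref{hyp},
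\[
t\le a^{-1/Y}<\frac1{iJ}\le T_0,\qquad1-u\le e^{-\delta H_2}<\frac1{jJ}\le1-U_0.
\]
So $(t,u)$ lies on the connected analytic arc $\psi_1(T)=-\psi_2(U)$. Some irreducible factor $\Phi$ of $F$ vanishes on the whole arc. At one end of the arc $T\to1$ and $U\to0$, that is, $A^x/B^y\to0$ and $B^Y/A^X\to0$. There
\[
A^J=(A^x/B^y)^Y(B^Y/A^X)^y\to0,\qquad B^J=(A^x/B^y)^X(B^Y/A^X)^x\to0.
\]
Thus $\Phi(0,0)=0$.
\end{proof}

By a theorem of Skolem, an irreducible curve through the origin has only finitely many points with relatively prime integer coordinates (see \cite{Wa} for a quantitative version). We prove directly the form of this that we need.

\begin{lem}\label{skolem}
Inequality \eqref{hyp} is false.
\end{lem}

\begin{proof}
Assume \eqref{hyp}. The polynomial $F$ is monic in $A$ with coefficients in $\Z[1/c]$, so by Gauss's lemma we may take $\Phi$ of the same kind. Let $n\preceq1$ be its degree in $A$. By Gelfond's inequality for the height of a factor, its coefficients have height $\preceq1$. Write $\Phi(A,0)=A^ef(A)$ with $e\ge1$ and $f(0)\ne0$. Since $\Phi(a,b)=0$ and $\gcd(a,b)=1$, the number $b$ divides $f(a)$ in $\Z[1/c]$.

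Put $m=\lceil n\log a/\log b\rceil+1$ and $M=nm+1$, so that $M\preceq1$. The algebra $\mathcal A=\Q[A,B]/(\Phi,B^M)$ has the basis $A^rB^l$ with $r<n$ and $l<M$. Its local factor at the origin has dimension $eM$, and $f$ is invertible there. So $f^M\mathcal A$ has dimension greater than $nm$. It therefore contains a nonzero element $G=f^MQ$ which involves only basis elements with $l<M-m$. By Cramer's rule, we may take $G$ and $Q$ with integer coefficients of size at most $\exp(W^{O(1)})$.

As $\Phi$ is monic, the congruence $G\equiv f^MQ\pmod{(\Phi,B^M)}$ holds over $\Z[1/c]$. Hence $b^M$ divides $G(a,b)$. On the other hand, by \eqref{hyp} and \eqref{comparable},
\[
|G(a,b)|\le\exp(W^{O(1)})\,a^nb^{M-m}<b^M.
\]
Thus $G(a,b)=0$. Since $\Phi$ is irreducible and $\deg_AG<n$, the resultant of $\Phi$ and $G$ with respect to $A$ is a nonzero polynomial in $B$. Its degree and height are $\preceq1$, and $b$ is one of its roots. So $\log b\preceq1$, and $H\preceq1$ by \eqref{comparable}. This contradicts \eqref{hyp}.
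\end{proof}

We sum up the section.

\begin{lem}\label{summary}
There is an absolute constant $\eta$ with $0<\eta<1$ for which the following hold, for any two distinct solutions belonging to a sporadic pair.
\begin{itemize}
\item[\rm(i)] If $H$ exceeds some absolute constant, then one of the two solutions has quality at least $H^\eta$.
\item[\rm(ii)] $H\ll(\log c)^{2/\eta}$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{skolem}, $H\le(s\log H)^{\kappa_0}$, which gives (i) with $\eta=1/(2\kappa_0)$. For (ii) we may assume that $H$ is large. Apply Proposition \ref{simul} with $(k,n)=(1,2)$ to \eqref{approx} for the solution in (i). We get $H^\eta\ll(\log H)^{30}\log c$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{uniform}}\label{sec-1}

The bound for $\max\{a,b\}$ follows from Lemma \ref{summary}\,(ii) and the proof of Lemma \ref{nonzero}. So it suffices to count sporadic pairs when $c$ exceeds a large absolute constant. Put $\ell=\log c$ and $\epsilon=\eta/3$.

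For each sporadic pair choose two solutions satisfying \eqref{normal}. The possible exchange of $a$ and $b$ changes the count by a factor of at most $2$. By Lemma \ref{summary}, $\ell\le H_i\le\ell^{O(1)}$, and one of the solutions has quality at least $\ell^\eta$. Since $a$ and $b$ are not perfect powers, the pair is determined by $u$, and also by $t$.

Let $\Gamma$ be the group generated by $c$ and the leading bases of all chosen solutions of quality at least $\ell^\epsilon$.

\begin{lem}\label{rank}
The rank of $\Gamma$ is at most $k=\lfloor1/\epsilon\rfloor+1$.
\end{lem}

\begin{proof}
Otherwise $k$ of these bases, together with $c$, are multiplicatively independent. Proposition \ref{simul} and \eqref{approx} give $\ell^{k\epsilon}\ll\ell(\log\ell)^{O(1)}$, which is false for large $c$.
\end{proof}

Applying Cramer's rule to vectors of valuations, we obtain the following.

\smallskip
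$(*)$ \emph{Any $k+1$ elements $w_i\in\Gamma$ of height $\ell^{O(1)}$ satisfy a nontrivial relation $\sum m_i\log w_i=0$ with integers $|m_i|\le\ell^{O(1)}$. For $k+2$ elements we may also require that $\sum m_i=0$.}

\begin{lem}\label{packing}
Let $\omega\in\R$. The number of $w\in\Gamma$ with
\[
\ell\le\h(w)\le\ell^{O(1)},\qquad|\log w-\omega|\le e^{-\delta\h(w)/8}
\]
is $O(1)$, uniformly in $\omega$.
\end{lem}

\begin{proof}
We may discard $w=e^\omega$. Put $\mu(w)=-\log|\log w-\omega|$, so that $\mu(w)\ge\delta\ell/8$. Suppose that $k+2$ elements satisfy $\mu(w_{i+1})\ge2\mu(w_i)$. By $(*)$ there is a relation $\sum m_i(\log w_i-\omega)=0$. Its first nonzero term exceeds the sum of the others in absolute value, which is impossible. Hence the values $\mu(w)$ lie in at most $k+1$ intervals $[\mu_0,2\mu_0)$ with $\mu_0\ge\delta\ell/8$.

Let $w\ne w'$ belong to one such interval. Their heights are at most $16\mu_0/\delta$. Also $e^{-\h(w/w')}\le|\log(w/w')|\le2e^{-\mu_0}$, so $\h(w/w')\ge\mu_0/2$. The height extends to a norm on $\Gamma\otimes\R$. Comparing volumes, we find at most $(1+64/\delta)^k$ elements for each interval.
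\end{proof}

If the second solution has quality at least $\ell^\epsilon$, then $u\in\Gamma$. By Lemma \ref{facts}\,(ii) and Lemma \ref{packing} with $\omega=0$, there are $O(1)$ such pairs.

We consider only the remaining pairs from now on. For them $Y\le\ell^\epsilon/\delta$ by Lemma \ref{facts}\,(i). Put $\sigma=\Delta/Y$. By \eqref{basic} and Lemma \ref{facts},
\begin{equation}\label{tsigma}
t=c^{-\sigma}\bigl(1+O(e^{-\delta H_2/2})\bigr),\qquad c^{-\sigma}\le\exp(-\delta\ell^{1-\epsilon}).
\end{equation}
So the leading base of the first solution is $a$. This solution must have quality at least $\ell^\eta$. Hence
\[
a\in\Gamma,\qquad w:=1-t=a^x/c^z\in\Gamma,\qquad x\ge\ell^\eta/2.
\]

\begin{lem}\label{sigma}
The number $\sigma$ takes at most $k$ values, and the pair $(a,b)$ is determined by $\sigma$ and $a$.
\end{lem}

\begin{proof}
By \eqref{tsigma}, $|\log w|\asymp c^{-\sigma}$. Distinct values of $\sigma$ differ by at least $\delta^2\ell^{-2\epsilon}$, so the corresponding values of $c^{-\sigma}$ differ by a factor of at least $\exp(\delta^2\ell^{1-2\epsilon})$. Thus $k+1$ distinct values would contradict $(*)$.

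Let $w=a^x/c^z$ and $w'=a^{x'}/c^{z'}$ have the same $\sigma$ and $a$. Then $x'\log w-x\log w'=(xz'-x'z)\ell$. The left-hand side is less than $1$ in absolute value, so it vanishes. Now \eqref{tsigma} gives $x/x'=1+O(e^{-\delta\ell/2})$. Hence $x=x'$ and $w=w'$.
\end{proof}

Fix $\sigma$. If $x\le2X$, then $H_1\le2x\log a\le4H_2$, and \eqref{tsigma} gives
\[
|\log w-\log(1-c^{-\sigma})|\le e^{-\delta H_1/8}.
\]
As $\h(w)=H_1$, there are $O(1)$ such pairs by Lemma \ref{packing}. The following lemma therefore completes the proof of Theorem \ref{uniform}.

\begin{lem}
For each $\sigma$, at most $2^k$ of the remaining pairs have $x>2X$.
\end{lem}

\begin{proof}
For such a pair, let $\mathcal P$ be the set of primes dividing $a$, with $2$ omitted if $a^X\equiv2\pmod4$. Let $p\in\mathcal P$. Taking $p$-adic logarithms in \eqref{basic} gives
\[
\sigma\log_pc=(y/Y)\log_pu-\log_pt.
\]
The terms on the right have valuations $\nu_p(a^X)+\nu_p(y/Y)$ and $\nu_p(a^x)$. The first is the smaller, because $x-X\ge\ell^\eta/4$ and $\nu_p(y)\ll\log\ell$. So it equals $f_p:=\nu_p(\sigma\log_pc)$, which does not depend on the pair. Writing $\chi_{\mathcal P}$ for the characteristic function of $\mathcal P$, we obtain
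\begin{equation}\label{pattern}
\sum_p\bigl|\nu_p(a^X)-f_p\chi_{\mathcal P}(p)\bigr|\log p\le\log(2yY)\ll\log\ell.
\end{equation}

Suppose that there are $2^k+1$ such pairs, with data $a_i,X_i,\mathcal P_i$. Divide $\bigcup_i\mathcal P_i$ into $O(1)$ classes, two primes being in the same class if they lie in the same sets $\mathcal P_i$. Call a class \emph{heavy} if the sum of $|f_p|\log p$ over it exceeds $\log^2\ell$. We claim that two of the $\mathcal P_i$ contain exactly the same heavy classes.

If not, the $\chi_{\mathcal P_i}$ define distinct vectors of zeros and ones indexed by the heavy classes. A space of dimension $k$ contains at most $2^k$ such vectors, so $k+1$ of them are linearly independent. By Lemma \ref{rank}, there are real numbers $m_i$, indexed by these $k+1$ pairs, with $\max|m_i|=1$ and $\sum m_i\nu_p(a_i^{X_i})=0$ for all $p$. By Cramer's rule, $|\sum m_i\chi_{\mathcal P_i}|\gg1$ on some heavy class. Then \eqref{pattern} gives $\log^2\ell\ll\log\ell$. This is false, and the claim follows.

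Say that the two sets are $\mathcal P_1$ and $\mathcal P_2$. By \eqref{pattern}, the number $\gamma=a_1^{X_1}/a_2^{X_2}$ has height $O(\log^2\ell)$. By Lemma \ref{sigma}, $a_1\ne a_2$. As neither is a perfect power, $\gamma,a_1,c$ are multiplicatively independent. For each pair $X\log a=(X/x)(z\ell+\log w)$, so \eqref{tsigma} gives
\[
|\log\gamma-\rho\log c|\le\exp(-\ell^{1-2\epsilon})
\]
for a rational number $\rho$ with numerator and denominator of size $\ell^{O(1)}$. Apply Proposition \ref{simul} to this inequality together with \eqref{approx} for $a_1$. We obtain
\[
\ell^{1-2\epsilon}\cdot\ell^\eta\log a_1\ll(\log\ell)^{O(1)}\,\ell\log a_1.
\]
Since $\eta=3\epsilon$, this is false for large $c$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor-pillai}$]
If $c=1$, two solutions occur only for $(a,b)=(3,2)$, by LeVeque \cite{LeV}. Otherwise write $c=c_0^m$ with $c_0$ not a perfect power. Then $(c_0,b)\in\mathcal E(a)$. Two values of $m$ cannot occur for the same $(c_0,b)$, because $N(c_0,b,a)\le3$ by \cite{MP1}. Finally, $m$ is effectively bounded by Proposition \ref{HL}.
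\end{proof}

\section{Proof of Theorem \ref{near}}\label{sec-2}

Here constants may depend on $S$ and $\varepsilon$. We may assume that $\#S\ge2$. Put $\ell=\log c$, and suppose that $c$ is large and that $\mathcal E(c)$ contains a sporadic pair. By Lemma \ref{summary}, there is a solution with exponents of size $\ell^{O(1)}$ whose larger summand $g^n$ and gap $\lambda$ satisfy
\begin{equation}\label{strong}
\Bigl|\log g-\frac zn\log c\Bigr|\le2e^{-\lambda},\qquad\lambda\ge\ell^\eta\log g.
\end{equation}
By hypothesis,
\begin{equation}\label{cv}
\Bigl|\log c-\sum_{p\in S}\nu_p(v)\log p\Bigr|\le2e^{-\varepsilon\ell}.
\end{equation}
We distinguish three cases.

First suppose that $c$ is composed of primes in $S$. We apply Proposition \ref{simul} to \eqref{strong}, taking for the $\alpha_j$ the number $g$ and the prime factors of $c$. This gives $\lambda\ll(\log\ell)^{O(1)}\log g$, a contradiction.

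Next suppose that each of $c$ and $g$ has a prime factor outside $S$. As $\gcd(g,c)=1$, the numbers $g$, $c$ and the primes in $S$ are multiplicatively independent. Choose a prime $p_0\mid v$, and divide \eqref{cv} by $\nu_{p_0}(v)$. Proposition \ref{simul} with $k=2$ and $(\alpha_1,\alpha_2)=(g,p_0)$ gives $\lambda\ell\ll(\log\ell)^{O(1)}\ell\log g$. This again contradicts \eqref{strong}.

Finally suppose that $g$ is composed of primes in $S$. Then $n\log g-z\log v$ is a linear form in the $\log p$ $(p\in S)$ with integer coefficients of size $\ell^{O(1)}$. By \eqref{strong} and \eqref{cv}, its absolute value is at most $\exp(-\ell^{\eta/2})$. Proposition \ref{simul} with $k=1$ shows that all its coefficients vanish. Thus $v^z=g^n<c^z$, and so $v<c$. Since $g$ is not a perfect power, $v=g^r$ for an integer $r$. The smaller summand is $c^z-v^z\ge c^{z-1}$, so $\lambda\le\ell$. Hence $\log g\le\ell^{1-\eta}$ and $r\ge\ell^\eta/2>1/\varepsilon$. This contradicts the assumption on $v$, and Theorem \ref{near} is proved.

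\begin{proof}[Proof of Corollary $\ref{cor-proth}$]
Take $v=k\cdot2^r$ or $v=2^r$ respectively, and $\varepsilon=1/k$. The number $k\cdot2^r$ is not a power with exponent exceeding $k$, while in the second case $v>c$. So Theorem \ref{near} applies. For large $r$ no power of $c$ has the form $2^m+1$, so $\mathcal E(c)$ is empty. Replacing $a$ or $b$ by an integral root does not decrease $N(a,b,c)$, and the assertion follows.
\end{proof}

\section{Open problems}

For large $c$, Lemma \ref{summary} gives each sporadic pair a solution of quality at least $(\log c)^\eta$. Proposition \ref{simul} allows any quality up to about $\log c$. The distance between the exponents $\eta$ and $1$ is the reason why we bound the number of sporadic pairs without excluding them. A lower bound with exponent greater than $1$ would prove Conjecture \ref{conj} apart from finitely many triples. An exponent greater than $1/2$ would already force all sporadic pairs for a large $c$ to share a base, which suggests an intermediate goal.

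\begin{prob}
Prove that $\#\mathcal E(c)\le2$ for all sufficiently large $c$.
\end{prob}

The assumption on $v$ in Theorem \ref{near} is used only when the approximations \eqref{strong} and \eqref{cv} coincide. It leaves out the values of $c$ which carry the standard pairs.

\begin{prob}
Prove Conjecture $\ref{conj}$ for $c=2^r+1$ with $r$ sufficiently large.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Be} M. A. Bennett, \emph{On some exponential equations of S. S. Pillai}, Canad. J. Math. \textbf{53} (2001), 897--922.

\bibitem{Ber} D. J. Bernstein, \emph{Detecting perfect powers in essentially linear time}, Math. Comp. \textbf{67} (1998), 1253--1283.

\bibitem{Bu} Y. Bugeaud, \emph{Linear forms in two $m$-adic logarithms and applications to Diophantine problems}, Compos. Math. \textbf{132} (2002), 137--158.

\bibitem{HuLe} Y. Hu and M. Le, \emph{An upper bound for the number of solutions of ternary purely exponential Diophantine equations}, J. Number Theory \textbf{183} (2018), 62--73.

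\bibitem{LMN} M. Laurent, M. Mignotte and Y. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem{LM} M. Le and T. Miyazaki, \emph{General sharp bounds for the number of solutions to purely exponential equations with three terms}, arXiv:2407.07407.

\bibitem{LeV} W. J. LeVeque, \emph{On the equation $a^x-b^y=1$}, Amer. J. Math. \textbf{74} (1952), 325--331.

\bibitem{Lo} J. H. Loxton, \emph{Some problems involving powers of integers}, Acta Arith. \textbf{46} (1986), 113--123.

\bibitem{Mi} P. Mih\u ailescu, \emph{Primary cyclotomic units and a proof of Catalan's conjecture}, J. Reine Angew. Math. \textbf{572} (2004), 167--195.

\bibitem{MP1} T. Miyazaki and I. Pink, \emph{Number of solutions to a special type of unit equations in two unknowns}, Amer. J. Math. \textbf{146} (2024), 295--369.

\bibitem{MP2} T. Miyazaki and I. Pink, \emph{Number of solutions to a special type of unit equations in two unknowns, II}, Res. Number Theory \textbf{10} (2024), Article 36.

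\bibitem{MP3} T. Miyazaki and I. Pink, \emph{Number of solutions to a special type of unit equations in two unknowns, III}, arXiv:2403.20037.

\bibitem{MSS} T. Miyazaki, R. Scott and R. Styer, \emph{Handling some Diophantine equation via Euclidean algorithm and its application to purely exponential equations}, arXiv:2604.18991.

\bibitem{Sc} R. Scott, \emph{On the equations $p^x-b^y=c$ and $a^x+b^y=c^z$}, J. Number Theory \textbf{44} (1993), 153--165.

\bibitem{ScSt} R. Scott and R. Styer, \emph{Number of solutions to $a^x+b^y=c^z$}, Publ. Math. Debrecen \textbf{88} (2016), 131--138.

\bibitem{Wa} P. G. Walsh, \emph{A quantitative version of Runge's theorem on Diophantine equations}, Acta Arith. \textbf{62} (1992), 157--172.

\end{thebibliography}

\end{document}
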